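\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An asymptotic K\"unneth theorem for configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

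\begin{document}

\begin{abstract}
We determine the values of the Poincar\'e polynomials of the ordered configuration spaces of every closed oriented manifold, up to a factor that is quasi-polynomial in the number of points. The answer is an explicit product that depends only on the Betti numbers of the manifold. It gives a K\"unneth formula with the same precision and, for tori of every dimension, a formula for each Betti number in degrees proportional to the number of points. The proof combines Lie algebra homology, Bott's theorem, and the Plancherel measure on partitions.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the size of the rational homology of the ordered configuration spaces
\[\Conf_n(X)=\{(x_1,\dots,x_n)\in X^n: x_i\neq x_j\text{ for }i\neq j\}\]
of a $d$-manifold $X$, as recorded by the Poincar\'e polynomials $P_n(X;s)=\sum_i b_i(\Conf_n(X))s^i$. The model answer is the formula of Arnold and Cohen \cite{Arnold,CLM},
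\[P_n(\mathbb R^d;s)=\prod_{r=0}^{n-1}(1+rs^{d-1}).\]

For oriented $X$, the spectral sequence of Cohen--Taylor and Totaro \cite{CT,Totaro} shows that replacing $1$ by $P_1(X;s)$ in this product gives an upper bound. The bound is attained when $H_c^*(X)\to H^*(X)$ vanishes \cite{Arabia,Petersen}. For closed manifolds there are always differentials, and they involve cup products and Massey products \cite{FT}. Apart from rational homology spheres, we know of no closed connected oriented manifold of positive dimension for which every $P_n$ has been computed. In a fixed degree the Betti numbers are eventually polynomial in $n$ \cite{CEF}, and Pagaria found the degrees of these polynomials for the $2$-torus \cite{Pagaria}. Hess and Knudsen \cite{HK} proposed to compute the homology for a product of manifolds from that of the factors, using a spectral sequence of modules over the little cubes operads.

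We show that the formula of Arnold and Cohen holds on every closed oriented manifold, up to a quasi-polynomial factor, once $1$ is replaced by the correct function. Let $M$ be a closed connected oriented manifold of dimension $d\geq2$ with Betti numbers $\beta_j$, where $\beta_{d/2}=0$ if $d$ is odd. Let $M^\circ$ be the complement of a point. Put
\begin{align*}
Q(s)&=\sum_{j<d/2}\beta_js^j+\frac{\beta_{d/2}}{\pi}\,s^{(d-1)/2}\log s-\sum_{j>d/2}\beta_js^{j-1},\\
\Pi_n(s)&=\prod_{r=0}^{n-1}\left(\max\{Q(s),\tfrac12\}+rs^{d-1}\right).
\end{align*}
Since $Q(s)\to1$ as $s\to0$, the maximum has no effect for small $s$.

\begin{theorem}[Poincar\'e polynomials]\label{thm:poincare}
Let $X$ be $M$ or $M^\circ$. Uniformly for $n\geq2$ and $0<s\leq1$,
\[P_n(X;s)=\Pi_n(s)\,e^{O(\log^4n)}.\]
\end{theorem}

Because the estimate is uniform in $s$, it can be localized in the homological degree. The homology vanishes above degree $(d-1)n+1$, and we treat all degrees away from the two ends of this range.

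\begin{theorem}[Betti numbers]\label{thm:betti}
Fix $\epsilon>0$, let $X$ be $M$ or $M^\circ$, and put $B(i,n)=\inf_{0<s\leq1}s^{-i}\Pi_n(s)$. As $n\to\infty$, uniformly for $\epsilon n\leq i\leq(d-1-\epsilon)n$,
\[\sum_{j\leq i}b_j(\Conf_n(X))=B(i,n)\,e^{O(\log^5n)}.\]
If $M$ is the torus $T^d$, then moreover $b_i(\Conf_n(T^d))=B(i,n)\,e^{O(\log^4n)}$.
\end{theorem}

Some summation is needed in general, since for a sphere of high dimension most of the individual Betti numbers vanish. Neither formula involves cup products, Massey products or the fundamental group. So, at this precision, a K\"unneth theorem needs very little input.

\begin{corollary}[K\"unneth formula]\label{cor:kuenneth}
Let $M=M_1\times M_2$ be a product of closed connected oriented manifolds of positive dimension. The values $P_n(M;s)$, and the sums in Theorem \ref{thm:betti}, are determined up to the stated factors by the Betti numbers of $M_1$ and $M_2$: take $\beta_j=\sum_kb_k(M_1)b_{j-k}(M_2)$.
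\end{corollary}

\begin{example}
Degrees proportional to $n$ correspond to $s$ of order $n^{-1/(d-1)}$. There a term $s^j$ of $Q$ with $0<j<d-1$ changes $\log\Pi_n$ by an amount of order $n^{1-j/(d-1)}$, which is far larger than the error.
\begin{enumerate}
\item For every closed oriented $3$-manifold, $Q=1-s^2$. To the precision of both theorems, its configuration spaces have the homology of those of $\mathbb R^3$.
\item For a simply connected $4$-manifold, such as $S^2\times S^2$, and $s=n^{-1/3}$,
\[\log\frac{P_n(M;s)}{P_n(\mathbb R^4;s)}=-\frac{\beta_2\log2}{3\pi}\sqrt n\,\log n+O(\log^4n).\]
The classical upper bound for this quantity is positive, and of order $n^{1/3}$ if $\beta_2>0$.
\item For $M=S^2\times S^4$ and $s=n^{-1/5}$,
\[\log\frac{P_n(M;s)}{P_n(\mathbb R^6;s)}=(n^{3/5}-n^{2/5})\log2-\tfrac14n^{1/5}+O(\log^4n).\]
\end{enumerate}
\end{example}

The proof starts from the Lie algebra model for configuration spaces \cite{Getzler,Knudsen,Petersen} and does not use the spectral sequence of \cite{HK}. For the lower bound we compare the model with a free two-step nilpotent Lie algebra, whose homology is known \cite{JW,Sigg}. For the upper bound we degenerate it to a product of $O(\log n)$ explicit two-step nilpotent Lie algebras and an abelian one. Their complexes are super versions of the Littlewood complexes of Sam--Snowden--Weyman \cite{SSW}, and the simplest are the chessboard complexes of \cite{FH}. As in \cite{SSW}, we use Bott's theorem to control their homology. We then estimate its size with the discrete Bessel kernel of Borodin--Okounkov--Olshanski and Johansson \cite{BOO,Johansson}. The two bounds agree. The constant $1/\pi$ in $Q$ comes from the height $4/\pi$ of the Logan--Shepp--Vershik--Kerov limit shape.

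\begin{remark}
These results are asymptotic and do not give exact Betti numbers. At $s=1$, Theorem \ref{thm:poincare} says only that the total Betti number is $n!\,e^{O(\log^4n)}$. The upper bound uses characteristic zero.
\end{remark}

\subsection{Conventions}
\begin{enumerate}
\item Coefficients are rational, manifolds are smooth, and $X$ denotes $M$ or $M^\circ$.
\item Complexes are graded homologically, so cochains lie in nonpositive degrees. The shift $[1]$ raises degrees by one.
\item Implied constants depend only on $M$ and, in Section \ref{sec:betti}, on $\epsilon$. We write $a\lesssim b$ for $a\leq n^{O(1)}b$.
\item We write $u=s^{d-1}$, $\bar Q(s)=\sum_j\beta_js^j$, and $P_n=P_n(X;s)$.
\item A partition $\lambda$ has transpose $\lambda'$, Schur functor $\Sch_\lambda$, $\rk\lambda$ diagonal boxes, and $f^\lambda$ standard tableaux. We put $w_\lambda(y)=f^\lambda y^{|\lambda|}/|\lambda|!$.
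\end{enumerate}

\section{Species and Lie algebras}

This section sets up the algebraic model and the inequalities used to compare Lie algebras.

\subsection{Masses}
A \emph{colored set} is a finite set with a function to $\ZZ/2$. Its \emph{parity} is the sum of the values of this function. Colors will matter only in Section \ref{sec:degeneration}. A \emph{species} is a functor from colored sets and color-preserving bijections to chain complexes. It is \emph{reduced} if it vanishes on the empty set. Species form a symmetric monoidal category under $(Y\otimes Z)(S)=\bigoplus_{T\subseteq S}Y(T)\otimes Z(S\setminus T)$.

\begin{definition}
Fix $0<s\leq 1$ and $t>0$ with $x:=ut<1$. The \emph{mass} of a species $Y$ with zero differential is
\[\|Y\|=\sum_{n\geq0}\frac{t^n}{2^nn!}\sum_{c:\{1,\dots,n\}\to\ZZ/2}\ \sum_is^i\dim Y_i(\{1,\dots,n\},c).\]
\end{definition}

Mass is additive and multiplicative, and $\|Y[1]\|=s\|Y\|$. If $Y$ is reduced, the symmetric group freely permutes the summands of $Y^{\otimes k}(S)$. Hence
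\[\|\Sch_\lambda Y\|=w_\lambda(\|Y\|),\qquad\|\Sym\,Y\|=e^{\|Y\|}.\]

For a reduced dg Lie algebra $\mathfrak a$ in species, let $C(\mathfrak a)=\Sym(\mathfrak a[1])$ be its Chevalley--Eilenberg complex and $\HH(\mathfrak a)$ its homology. All filtrations below are finite on each colored set. Passing to an associated graded complex can therefore only increase the dimension of homology.

\begin{lemma}\label{lem:compare}
Let $\mathfrak b$ be a reduced dg Lie algebra, and assume that the masses below are finite.
\begin{enumerate}
\item For a dg subalgebra $\mathfrak a$, we have $\|\HH(\mathfrak a)\|\leq\|\HH(\mathfrak b)\|\exp\|H(\mathfrak b/\mathfrak a)\|$.
\item If $\mathfrak b$ has zero differential and $Z$ is central, then $\|\HH(\mathfrak b)\|\leq\|\HH(\mathfrak b/Z)\|\exp(s\|Z\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I=U\mathfrak b\otimes_{U\mathfrak a}\QQ$. The inclusion $C(\mathfrak a)\to C(\mathfrak b;I)$ is a quasi-isomorphism. Indeed, by the Poincar\'e--Birkhoff--Witt theorem, filtering by the total number of factors turns it into $\Sym$ of the quasi-isomorphism $\mathfrak a[1]\to\mathrm{Cone}(\mathfrak b\to\mathfrak b/\mathfrak a)$. Since $\mathfrak b$ is reduced, it acts trivially on the quotients of the filtration of $I$ by cardinality. Thus $\|\HH(\mathfrak a)\|\leq\|\HH(\mathfrak b)\|\,\|H(I)\|$. The PBW filtration gives $\|H(I)\|\leq\exp\|H(\mathfrak b/\mathfrak a)\|$, proving (1). For (2), filter by the number of factors in $Z$. The associated graded complex is $C(\mathfrak b/Z)\otimes\Sym(Z[1])$.
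\end{proof}

\subsection{The model}
Let $\g$ be the free Lie algebra on the species that is $\QQ[d-1]$ on singletons and zero elsewhere. On a set with $m\geq1$ elements, $\g$ has dimension $(m-1)!$ and lies in degree $m(d-1)$. A cohomology class $a$ of degree $d-j$ therefore gives
\begin{equation}\label{eq:mass}
\|a\otimes\g[1]\|=s^jN,\qquad N:=\frac1u\sum_{m\geq1}\frac{x^m}m=\frac1u\log\frac1{1-x}.
\end{equation}

\begin{theorem}[\cite{Getzler,Knudsen,Petersen}]\label{thm:model}
Let $A$ be a commutative dg algebra, possibly without unit, that models the compactly supported cochains of $X$. As a graded vector space, $H_*(\Conf_n(X))$ is the value of $\HH(A\otimes\g)$ on any colored set with $n$ elements.
\end{theorem}

This is the Lie algebra description of $H_c^*(\Conf_n(X))$ in the final section of \cite{Petersen}, regraded by Poincar\'e duality. In particular, $\|\HH(A\otimes\g)\|=\sum_nP_nt^n/n!$.

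We also need two geometric inequalities. The space $\Conf_{m+1}(X)$ is the complement in $\Conf_m(X)\times X$ of $m$ disjoint copies of $\Conf_m(X)$. Likewise, $\Conf_m(M^\circ)$ is the complement in $\Conf_m(M)$ of $m$ disjoint copies of $\Conf_{m-1}(M^\circ)$. All of these are closed, with oriented normal bundles of rank $d$. The Gysin sequences give the coefficientwise bounds
\begin{align}
P_{m+1}(X;s)&\leq(\bar Q+mu)\,P_m(X;s),\label{eq:add}\\
P_m(M^\circ;s)&\leq P_m(M;s)+mu\,P_{m-1}(M^\circ;s).\label{eq:puncture}
\end{align}

\section{The lower bound}

Here we prove a lower bound for the generating function of the $P_n$. It has no error term.

\subsection{Free two-step nilpotent Lie algebras}
Let $\mathfrak f(Y)=Y\oplus\Lambda^2Y$ be the free two-step nilpotent Lie algebra on $Y$. By \cite{JW,Sigg},
\begin{equation}\label{eq:JW}
\HH(\mathfrak f(Y))\cong\bigoplus_{\lambda=\lambda'}(\Sch_\lambda Y)\left[\tfrac12(|\lambda|+\rk\lambda)\right].
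\end{equation}
This is an identity of polynomial functors in characteristic zero, so it holds for species.

\begin{lemma}\label{lem:twostep}
Let $Y$ be reduced, with zero differential and finite mass, and put $y=\sqrt s\,\|Y\|$. Then
\[\|\HH(\mathfrak f(Y))\|\geq s^{y/\pi}\exp(s\|\Lambda^2Y\|).\]
\end{lemma}

\begin{proof}
Put $D(\sigma)=\sum_{\lambda=\lambda'}\sigma^{\rk\lambda}w_\lambda(y)$. The left side is $D(\sqrt s)$, and $s\|\Lambda^2Y\|=y^2/2$. In Frobenius coordinates $\lambda=(p_1,\dots,p_k\mid q_1,\dots,q_k)$, the hook formula reads \cite[\S2.1]{BOO}
\[w_\lambda(y)=\det[L(p_a,q_b)],\qquad L(p,q)=\int_0^y\frac{v^pv^q}{p!\,q!}\,dv.\]
Thus $D(\sigma)=\det(1+\sigma L)$. The operator $L$ is positive semidefinite and of trace class, and it is continuous in $y$ for the trace norm. Write its eigenvalues as $\tan\phi_k$ with $0\leq\phi_k<\pi/2$.

Taking Euler characteristics in \eqref{eq:JW} gives $\sum_{\lambda=\lambda'}(-1)^{(|\lambda|+\rk\lambda)/2}w_\lambda(z)=e^{-z-z^2/2}$. At $z=-\mathrm iy$ this says that $D(\mathrm i)=e^{y^2/2+\mathrm iy}$. Comparing moduli and arguments, and using continuity from $y=0$, we obtain
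\[\prod_k\sec\phi_k=e^{y^2/2},\qquad\sum_k\phi_k=y.\]
For $\phi=\pi p/2$ with $0\leq p\leq1$, and $\sigma>0$, concavity and the inequality of arithmetic and geometric means give $\cos\phi+\sigma\sin\phi\geq1-p+p\sigma\geq\sigma^p$. Hence
\[D(\sigma)=\prod_k\sec\phi_k\,(\cos\phi_k+\sigma\sin\phi_k)\geq e^{y^2/2}\sigma^{2y/\pi}.\qedhere\]
\end{proof}

\subsection{Truncation at the middle dimension}

\begin{proposition}\label{prop:lower}
We have $\sum_nP_nt^n/n!\geq e^{NQ(s)}=(1-x)^{-Q(s)/u}$.
\end{proposition}

\begin{proof}
Write $H=H_c^*(X)$ and $k=\lceil d/2\rceil$. Let $A'\subseteq A$ be the sum of $A^{>k}$ and a complement to the coboundaries in $A^k$. It is a dg subalgebra with cohomology $H^{\geq k}$, and $A/A'$ has cohomology $H^{<k}$. Lemma \ref{lem:compare}(1) and \eqref{eq:mass} give
\[\|\HH(A\otimes\g)\|\geq\|\HH(A'\otimes\g)\|\exp\Big(-N\sum_{j>d/2}\beta_js^{j-1}\Big).\]
If $d\geq3$, then $A'$ is formal, because the transferred operations of arity at least $3$ on $H^{\geq k}$ land in degrees at least $3k-1>d$. If $d=2$, we may take $A=H$, since surfaces are formal. In either case we may replace $A'$ by $H^{\geq k}$.

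The only nonzero products in $H^{\geq k}$ are those from $H^{d/2}\otimes H^{d/2}$ to $H^d$. Put $Y=H^{d/2}\otimes\g$, which is zero for odd $d$. Let $\mathfrak z$ be a complement to $[Y,Y]$ in $H^{>d/2}\otimes\g$, regarded as an abelian Lie algebra. Then $H^{\geq k}\otimes\g$ is the quotient of $\mathfrak f(Y)\times\mathfrak z$ by the central ideal $Z=\ker(\Lambda^2Y\to[Y,Y])$. By Lemmas \ref{lem:compare}(2) and \ref{lem:twostep},
\[\|\HH(H^{\geq k}\otimes\g)\|\geq s^{y/\pi}\exp\big(s(\|\Lambda^2Y\|+\|\mathfrak z\|-\|Z\|)\big)=s^{y/\pi}\exp\Big(N\sum_{j<d/2}\beta_js^j\Big),\]
where $y=\sqrt s\,\|Y\|=\beta_{d/2}s^{(d-1)/2}N$. Combining the two displays proves the claim.
\end{proof}

\section{Koszul complexes and random partitions}

This section bounds the homology of the complexes that will appear in the degeneration. We fix integers $d>j_1\geq\dots\geq j_\ell>0$ and signs $\varepsilon_1,\dots,\varepsilon_\ell$, with $\ell=O(1)$. We assume that $n\geq2$, $n^{-4}\leq s\leq1$, and $0<y\leq n$. Put $\rho_i=s^{j_i-d/2}$, so that $\rho_1\leq\dots\leq\rho_\ell$.

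\subsection{An induction with Bott's theorem}
Let $\mathsf a_i,\mathsf b_i$ be symbols that are even if $\varepsilon_i=1$ and odd if $\varepsilon_i=-1$, and let $\mathsf z$ be odd. For vector spaces $E$ and $F$, let $K_\ell(E,F)$ be the free supercommutative algebra on the spaces $E\mathsf a_i$, $F\mathsf b_i$, and $(E\otimes F)\mathsf z$, with differential
\[(e\otimes f)\mathsf z\longmapsto\sum_{i=1}^\ell(e\mathsf a_i)(f\mathsf b_i).\]
The \emph{charge} $c_i$ of a monomial is its degree in $\mathsf b_i$ minus its degree in $\mathsf a_i$. Its \emph{defect} $h$ is its total degree in all the $\mathsf a_i$ and $\mathsf b_i$. The differential preserves charges and raises the defect by $2$. The homology is thus a sum of functors $\Sch_\lambda E\otimes\Sch_\mu F$, each with definite charges and defect. We call these summands \emph{constituents}.

A \emph{Maya diagram} of level $e\in\ZZ$ is a set $S(\nu,e)=\{\nu_k-k+\frac12+e:k\geq1\}\subseteq\ZZ+\frac12$, where $\nu$ is a partition. For a site $\xi\in\ZZ+\frac12$, put
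\[h_S(\xi)=\#\{\eta\in S:\eta>\xi\}+\#\{\eta\notin S:\eta<\xi\}.\]
The second count minus the first is $\xi-e\pm\frac12$, with the minus sign when $\xi\notin S$. In particular, $h_S(\xi)\geq|\xi-e|-\frac12$.

\begin{definition}
A \emph{chain} is a sequence of Maya diagrams $S_i=S(\nu^i,e_i)$, $0\leq i\leq\ell$, with $e_0=0$, such that $S_i$ arises from $S_{i-1}$ by inserting a site $\xi_i$ if $\varepsilon_i=1$, and by deleting a site $\xi_i$ if $\varepsilon_i=-1$. We write
\[m_i=|\nu^i|-|\nu^{i-1}|=\varepsilon_i(\xi_i-e_{i-1})-\tfrac12.\]
\end{definition}

\begin{lemma}\label{lem:bott}
One can assign a chain to each constituent with $|\lambda|,|\mu|\leq n$, using each chain at most $n^{O(1)}$ times, so that $\nu^0=\lambda'$, $\nu^\ell=\mu$, $\xi_i=O(n)$, and
\[h=\sum_ih_{S_{i-1}}(\xi_i),\qquad\prod_i\rho_i^{c_i}\leq\prod_i\rho_i^{m_i}.\]
\end{lemma}

\begin{proof}
We induct on $\ell$, for all choices of signs at once. For $\ell=0$, the claim is the Cauchy formula $\Lambda(E\otimes F)=\bigoplus_\nu\Sch_{\nu'}E\otimes\Sch_\nu F$.

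Changing the parity of both $E$ and $F$ reverses every $\varepsilon_i$ and transposes $\lambda$ and $\mu$. On chains, transposition is the operation $S\mapsto\{-\eta:\eta\notin S\}$. It exchanges insertions with deletions and preserves $m_i$ and $h_{S_{i-1}}(\xi_i)$. We may therefore assume that $\varepsilon_\ell=1$.

Take $\dim E$ and $\dim F$ large compared with $n$. On the projective space of rank one quotients of $F$, consider the sequence $0\to\RR\to F\otimes\OO\to\OO(1)\to0$. Fix the degrees in $E$ and $F$, both at most $n$, and the charge $c_\ell\in[-n,n]$. The corresponding summand of $K_\ell(E,F)$ is the complex of global sections of a finite summand of
\[K_{\ell-1}(E,F)\otimes\Sym(E\otimes\OO(1))\otimes\OO(c_\ell).\]
Here the new term of the differential is induced by $E\otimes F\to E\otimes\OO(1)$. Every line bundle occurring has degree at least $-n$, so it has no higher cohomology. Hypercohomology therefore computes the homology we want.

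Filter this complex by $\RR\subseteq F\otimes\OO$, which replaces $F$ by $\RR\oplus\OO(1)$. The generators $(E\otimes\OO(1))\mathsf z$ now map isomorphically to the generators of $\Sym(E\otimes\OO(1))$, up to quadratic terms in the other generators. A change of variables splits off a Koszul resolution of $\OO$. What remains is
\[K_{\ell-1}(E,\RR)\otimes\Sym\Big(\bigoplus_{i<\ell}\OO(1)\mathsf b_i\Big)\otimes\OO(c_\ell).\]
Its homology sheaves are sums of bundles $\Sch_\lambda E\otimes\Sch_\nu\RR\otimes\OO(m)$. These are indexed by a constituent of $K_{\ell-1}$, with charges $c_i'$ and defect $h'$, and by a monomial $\prod_{i<\ell}\mathsf b_i^{q_i}$. We have $m=c_\ell+\sum q_i$ and $c_i=c_i'+q_i$ for $i<\ell$. The degree in $F$ is $|\nu|+m$, so $|m|\leq n$ and both $|\nu|$ and $\sum q_i$ are at most $2n$.

Bott's theorem \cite[\S4.1]{Weyman} describes the cohomology of $\Sch_\nu\RR\otimes\OO(m)$ as follows. For any $e$, put $S=S(\nu,e)$ and $\xi=m+e+\frac12$. If $\xi\in S$, there is no cohomology. Otherwise $S\cup\{\xi\}=S(\mu,e+1)$ for a partition $\mu$, and the cohomology is $\Sch_\mu F$, in degree $p=\#\{\eta\in S:\eta>\xi\}$.

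The spectral sequences above are equivariant, so the constituents of $K_\ell$ are among those obtained in this way. Extend the chain given by induction by inserting $\xi$. The defect is $|\lambda|+|\mu|$ minus twice the degree in $\mathsf z$, and cohomology in degree $p$ lowers the latter degree by $p$. Thus $h=h'+m+2p=h'+h_S(\xi)$. Since $\rho_i\leq\rho_\ell$, we also have $\prod_i\rho_i^{c_i}\leq\rho_\ell^m\prod_{i<\ell}\rho_i^{c_i'}$. Finally, there are only $n^{O(1)}$ choices for the monomial.
\end{proof}

\subsection{The Plancherel measure}
Choose a partition $\nu$ with probability $e^{-y^2}w_\nu(y)^2$. Write $J_k$ for the Bessel function value $J_k(2y)$, so that $\sum_kJ_kz^k=e^{y(z-1/z)}$. Parseval's identity on the circle of radius $\tau\geq1$ gives
\begin{equation}\label{eq:parseval}
\sum_kJ_k^2\tau^{2k}\leq e^{2y(\tau-1/\tau)}.
\end{equation}

Call a site \emph{excited} in $S$ if it is positive and in $S$, or negative and not in $S$. We use two facts from \cite[Theorems 1 and 2, and \S2]{BOO}. First, $S(\nu,0)$ is a determinantal process with kernel
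\[\mathsf J(\xi,\eta)=\sum_{k\geq0}J_{\xi+\frac12+k}J_{\eta+\frac12+k}=y\,\frac{J_{\xi-\frac12}J_{\eta+\frac12}-J_{\xi+\frac12}J_{\eta-\frac12}}{\xi-\eta},\]
the last expression holding for $\xi\neq\eta$. The translates of the sequence $(J_k)$ are orthonormal, so $\mathsf J$ is an orthogonal projection. Second, the excited sites of $S(\nu,0)$ form a determinantal process with a kernel $\mathsf K$. Its diagonal entries are $\sum_{k>|\xi|}J_k^2$. Off the diagonal, $\mathsf K(\xi,\eta)$ is $y$ times a signed sum of two products of the form $J_{|\xi|\pm\frac12}J_{|\eta|\pm\frac12}$, divided by a nonzero integer.

In the next two lemmas, $S=S(\nu,e)$ with $e=O(1)$.

\begin{lemma}\label{lem:rare}
For $O(1)$ distinct sites $\xi_i$ and numbers $1\leq\tau_i\leq n^{O(1)}$,
\[\mathrm{Prob}(\text{every $\xi_i$ is excited in $S$})\ \lesssim\ \prod_i\tau_i^{-2|\xi_i|}e^{2y(\tau_i-1/\tau_i)}.\]
\end{lemma}

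\begin{proof}
Discarding the sites with $|\xi_i|<|e|$ and translating, we may assume that $e=0$. Put $B_i=\tau_i^{1/2-|\xi_i|}e^{y(\tau_i-1/\tau_i)}$. By \eqref{eq:parseval}, $|\mathsf K(\xi_i,\xi_k)|\leq(2y+1)B_iB_k$. Now expand the determinant.
\end{proof}

\begin{lemma}\label{lem:height}
Let $\mathcal E$ be an event of positive probability that prescribes, for each of $O(1)$ sites, whether it lies in $S$. For every site $\xi$ and $n^{-O(1)}\leq\sigma\leq1$,
\[\EE\big[\sigma^{h_S(\xi)}\mid\mathcal E\big]\leq\sigma^{4y/\pi}e^{O(\log^3n)}.\]
\end{lemma}

\begin{proof}
Translate so that $e=0$, and put $a=\xi-\frac12$. If $|a|>2y$, the claim follows from $h_S(\xi)\geq|a|-1$. Assume that $|a|\leq2y$. Let $G$ be the number of points of $S$ above $a$, so that $h_S(\xi)=a+2G+O(1)$. Let $T$ be the compression of $\mathsf J$ to the sites above $a$. It is of trace class, with eigenvalues $\kappa_k\in[0,1]$, and
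\[\EE\,\sigma^{2G}=\prod_k(1-\kappa_k+\kappa_k\sigma^2).\]

Suppose that a process with positive contractive kernel $K$ is conditioned to contain, or to omit, a site $\eta$. On the other sites it is again determinantal with positive contractive kernel, namely
\[K-\frac{K(\cdot,\eta)K(\eta,\cdot)}{K(\eta,\eta)}\qquad\text{or}\qquad K+\frac{K(\cdot,\eta)K(\eta,\cdot)}{1-K(\eta,\eta)}.\]
Conditioning on $\mathcal E$ thus changes $T$ by an operator of bounded rank. By interlacing of eigenvalues, it changes $\EE\,\sigma^{2G}$ by a factor of at most $\sigma^{-O(1)}$. We may therefore drop the conditioning.

Next we bound the mean. Since $\sum_kJ_k^2=1$ and $J_{-k}^2=J_k^2$,
\[a+2\operatorname{tr}T=a+2\sum_{k>a}(k-a)J_k^2=\sum_k|k-a|J_k^2\geq\sum_k|k|J_k^2.\]
We use Fej\'er's integral $|k|=\frac1\pi\int_0^\pi\frac{1-\cos k\theta}{1-\cos\theta}d\theta$, the addition formula $\sum_kJ_k^2\cos k\theta=J_0(4y\sin\frac\theta2)$, and the value $\int_0^\infty(1-J_0(v))v^{-2}dv=1$. Substituting $v=\sin\frac\theta2$ gives
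\[\sum_k|k|J_k^2=\frac1\pi\int_0^1\frac{1-J_0(4yv)}{v^2\sqrt{1-v^2}}\,dv\geq\frac1\pi\int_0^1\frac{1-J_0(4yv)}{v^2}\,dv\geq\frac{4y-2}\pi.\]

It remains to show that $\sum_kg(\kappa_k)=O(\log^3n)$, where $g(\kappa)=\log(1-\kappa+\kappa\sigma^2)-2\kappa\log\sigma$. We have $g\leq2\log(1/\sigma)=O(\log n)$. Also $g(0)=g(1)=0$ and $|g'|\leq2\sigma^{-2}$, so $g(\kappa)\leq4\sigma^{-2}\kappa(1-\kappa)$. It therefore suffices to show that $\sum\kappa_k(1-\kappa_k)\leq\sigma^2$ after omitting $O(\log^2n)$ terms.

Since $\mathsf J$ is a projection, $T-T^2=WW^*$, where $W$ is the block of $\mathsf J$ with rows above $a$ and columns below $a$. So we must approximate $W$, within $\sigma$ in Hilbert--Schmidt norm, by an operator of rank $O(\log^2n)$. We use the standard rational function argument for matrices of Cauchy type; compare \cite{BT}. Let
\[R(z)=\prod_{k=0}^m\Big(\frac{z-2^k}{z+2^k}\Big)^m,\qquad W'(\eta,\eta')=R(\eta-a)\,W(\eta,\eta')\,R(a-\eta').\]
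Because $R(z)R(-z)=1$, the function $(1-R(z)R(z'))/(z+z')$ is a sum of at most $m(m+1)$ products of a function of $z$ with a function of $z'$. By the formula for $\mathsf J$, the rank of $W-W'$ is at most $2m(m+1)$. Moreover, $|R|\leq1$ on $(0,\infty)$ and $|R|\leq3^{-m}$ on $[\frac12,2^m]$. Using \eqref{eq:parseval} with $\tau=2$, we get
\[\|W'\|_{\mathrm{HS}}^2\leq\sum_{\eta>a}R(\eta-a)^2\mathsf J(\eta,\eta)\leq2^m9^{-m}+e^{3y}\sum_{\eta>a+2^m}4^{-\eta}.\]
This is at most $\sigma^2$ for a suitable $m=O(\log n)$.
\end{proof}

\subsection{The main estimate}
Call an index $i$ \emph{middle} if $j_i=d/2$, and let $\beta$ be the number of middle indices. For the other indices put $\tau_i=s^{1/2-|j_i-d/2|}$, which is at least $1$.

\begin{proposition}\label{prop:block}
Summing over the constituents of $K_\ell$ with $|\lambda|,|\mu|\leq n$, we have
\[\sum w_\lambda(y)w_\mu(y)\,s^{h/2}\prod_i\rho_i^{c_i}\leq\exp\Big(y^2+y\sum_{j_i\neq d/2}(\tau_i-\tau_i^{-1})+\frac{2\beta}\pi y\log s+O(\log^3n)\Big).\]
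\end{proposition}

\begin{proof}
By Lemma \ref{lem:bott}, at the cost of a factor $n^{O(1)}$ we may fix $\xi_1,\dots,\xi_\ell$ and bound the sum over chains of
\[w_{\nu^0}(y)\,w_{\nu^\ell}(y)\prod_is^{h_{S_{i-1}}(\xi_i)/2}\rho_i^{\varepsilon_i\xi_i}.\]
Such a chain is determined by $S_0$, and also by $S_\ell$. The functions $h_{S_i}$ differ from each other by $O(1)$. The factor with a non-middle index $i$ is $\lesssim\tau_i^{|\xi_i|}$, because $h_{S_{i-1}}(\xi_i)\geq|\xi_i|-O(1)$.

At any one site, insertions and deletions alternate. At a positive site, pair each insertion with the next deletion there, if there is one. At a negative site, pair each deletion with the next insertion. For a pair $i<i'$ at $\xi$, the powers of $\rho$ multiply to $(\rho_i/\rho_{i'})^{|\xi|}\leq1$. An unpaired operation is either the first at its site, which is then excited in $S_0$, or the last at its site, which is then excited in $S_\ell$. Let $I_0$ and $I_\ell$ be the sets of unpaired non-middle indices of these two kinds. They are disjoint and depend only on the $\xi_i$. Within each of them the sites are distinct. The product above is thus
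\[\lesssim\prod_{i\in I_0\cup I_\ell}\tau_i^{|\xi_i|}\prod_{i\text{ middle}}s^{(h_{S_0}(\xi_i)+h_{S_\ell}(\xi_i))/4}.\]

For $k\in\{0,\ell\}$, let $\mathcal E_k$ be the event that the sites indexed by $I_k$ are excited in the random diagram $S=S(\nu,e_k)$. By the Cauchy--Schwarz inequality, our sum is
\[\lesssim e^{y^2}\prod_{k\in\{0,\ell\}}\bigg(\mathrm{Prob}(\mathcal E_k)\prod_{i\in I_k}\tau_i^{2|\xi_i|}\cdot\EE\Big[\prod_{i\text{ middle}}s^{h_S(\xi_i)/2}\ \Big|\ \mathcal E_k\Big]\bigg)^{1/2}.\]
H\"older's inequality and Lemma \ref{lem:height}, with $\sigma=s^{\beta/2}$, bound each conditional expectation by $s^{2\beta y/\pi}e^{O(\log^3n)}$. Lemma \ref{lem:rare} bounds the other factors. Since $\tau_i-\tau_i^{-1}\geq0$, we may enlarge $I_0\cup I_\ell$ to the set of all non-middle indices.
\end{proof}

\section{The Poincar\'e polynomial}

We now prove Theorem \ref{thm:poincare}. Choose $0<s_0<\frac12$ so that, for $s\leq s_0$, we have $Q\geq\max\{\frac12,u\}$ and $\bar Q\leq\frac32Q$. In this range we put $q=Q/u\geq1$. The definition of $Q$ gives
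\begin{equation}\label{eq:gap}
0\leq\bar Q-Q=O\big(\sqrt u\,\log(1/s)\big).
\end{equation}

If $s\leq n^{-4}$, then $\Pi_n=e^{O(1)}$, and \eqref{eq:add} gives $1\leq P_n\leq\prod_{r<n}(\bar Q+ru)=O(1)$. So the theorem holds for these $s$.

\subsection{A degeneration}\label{sec:degeneration}

\begin{proposition}\label{prop:upper}
For $s\leq s_0$ and $n\geq2$, we have $P_n\leq\Pi_ne^{O(\log^4n)}$.
\end{proposition}

\begin{proof}
We may assume that $s\geq n^{-4}$. Choose $t$ so that $x=n/(n+q)$. Then $uN\leq\log(n+1)$ and $N\leq n/Q\leq2n$.

Write $H=H_c^*(X)=H^0\oplus V\oplus\QQ\omega$, where $\omega$ spans $H^d$ and $V$ is the sum of the intermediate degrees. We degenerate three times. First, filtering $C(A\otimes\g)$ by the number of factors bounds its homology by $\HH(H\otimes\g)$. Second, give $H^0\oplus V$ weight $1$ and $\omega$ weight $2$. Multiplication does not raise weight. In the associated graded algebra, the only product left is the perfect pairing $V\otimes V\to\QQ\omega$.

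Third, let $\varphi$ be a convex piecewise linear function with corners exactly at the points $2^r-\frac12$, $r\geq1$. On a colored set with $m$ elements, give $(H^0\oplus V)\otimes\g$ weight $\varphi(m)$. Give $\omega\otimes\g$ weight $2\varphi(m/2)$ if the set has odd parity, and weight $2\varphi(m/2)-1$ otherwise. By convexity, the bracket does not raise weight. It preserves weight exactly when the two sets have opposite parities and their cardinalities lie in a common interval $[2^r,2^{r+1})$.

Let $E_r$ and $F_r$ be the parts of $\g$ on sets of even and odd parity, respectively, with cardinality in $[2^r,2^{r+1})$. The bracket $E_r\otimes F_r\to\g$ is injective. Indeed, the subalgebra of $\g$ in cardinalities at least $2^r$ is free by the Shirshov--Witt theorem. Its commutators lie in cardinalities at least $2^{r+1}$, so $E_r\oplus F_r$ is part of a free generating species. The image lies in cardinalities in $[2^{r+1},2^{r+2})$, so the images for different $r$ are independent. The final associated graded Lie algebra is therefore the product of an abelian Lie algebra with the Lie algebras
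\[\mathfrak k_r=(V\otimes E_r)\oplus(V\otimes F_r)\oplus(\omega\otimes E_r\otimes F_r),\qquad r\geq0.\]

Choose a basis $v_1,\dots,v_\ell$ of $V$ with $v_i\in H^{d-j_i}$ and $j_1\geq\dots\geq j_\ell$. Let $v_i^*$ be the dual basis for the pairing, and put $\varepsilon_i=(-1)^{d-j_i}$. The dual of $C(\mathfrak k_r)$ is then $K_\ell(E,F)$, evaluated on the duals $E$ and $F$ of $E_r[1-d]$ and $F_r[1]$. Here $\mathsf a_i$, $\mathsf b_i$ and $\mathsf z$ correspond to $v_i^*$, $v_i$ and $\omega$, up to signs that can be absorbed in the $\mathsf a_i$. Put
\[N_r=\frac1u\sum_{2^r\leq m<2^{r+1}}\frac{x^m}m,\qquad y_r=\tfrac12\sqrt u\,N_r\leq n.\]
Exactly half of the colorings of a nonempty set are even. So the three kinds of generators of $C(\mathfrak k_r)$ have masses
\[\|v_i^*\otimes E_r[1]\|=y_r\sqrt s\,\rho_i^{-1},\qquad\|v_i\otimes F_r[1]\|=y_r\sqrt s\,\rho_i,\qquad\|\omega\otimes E_r\otimes F_r[1]\|=y_r^2.\]
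A constituent thus contributes $w_\lambda(y_r)w_\mu(y_r)s^{h/2}\prod_i\rho_i^{c_i}$ to the mass of $\HH(\mathfrak k_r)$. On sets with at most $n$ elements, only constituents with $|\lambda|,|\mu|\leq n$ occur.

If $j<d/2$ and $j_i\in\{j,d-j\}$, then $y_r(\tau_i-\tau_i^{-1})=\frac12N_r(s^j-s^{d-j-1})$. Since $\beta_j=\beta_{d-j}$, Proposition \ref{prop:block} bounds the mass of $\HH(\mathfrak k_r)$ in cardinalities at most $n$ by
\[\exp\big(y_r^2+N_r(Q-1+u)+O(\log^3n)\big).\]

We apply this for $r\leq3\log_2n$. The other $\mathfrak k_r$ vanish on sets with at most $n$ elements, and their $N_r$ sum to at most $x^{n^3}N=O(1)$. The abelian factor consists of $H^0\otimes\g$ and the rest of $\omega\otimes\g$. Its homology has mass at most $\exp(s^dN+N-\sum_ry_r^2)$. Multiplying these bounds, and using $uN=O(\log n)$, gives
\[P_n\frac{t^n}{n!}\leq e^{NQ+O(\log^4n)}=(1-x)^{-q}e^{O(\log^4n)}.\]
The proposition follows, since Stirling's formula gives
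\[\Pi_n\frac{t^n}{n!}(1-x)^q=\frac{\Gamma(n+q)}{\Gamma(q)\,n!}\,\frac{n^nq^q}{(n+q)^{n+q}}\asymp\sqrt{\frac q{n(n+q)}}\geq\frac1{n+1}.\qedhere\]
\end{proof}

\subsection{Fixing the number of points}
To extract a single coefficient from Proposition \ref{prop:lower}, we use the monotonicity provided by \eqref{eq:add}. The argument is in the spirit of the depoissonization arguments discussed in \cite[\S1]{BOO}.

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
Suppose first that $n^{-4}\leq s\leq s_0$. Put $f_k=P_k/\Pi_k$ and $a=(\bar Q-Q)/u$. Then $a\leq q/2$, and $a=O(\sqrt q\log n)$ by \eqref{eq:gap}. By Proposition \ref{prop:upper}, there is $1\leq K=O(\log^4n)$ with $f_k\leq e^K$ for all $k\leq n$. For $k\geq n$, \eqref{eq:add} gives
\[f_k\leq f_n\prod_{r=n}^{k-1}\Big(1+\frac a{q+r}\Big)\leq f_n\Big(\frac{q+k}{q+n-1}\Big)^a.\]

For $\delta>0$, choose $t$ so that $q/(1-x)=e^\delta(q+n-1)$. Let $k$ be random, with the negative binomial law $(1-x)^q\,\Pi_kt^k/k!$. Proposition \ref{prop:lower} says that $\EE f_k\geq1$. Put $Z=(1-x)(q+k)/q$. For real $\theta<q$,
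\[\EE\,e^{\theta Z}=\Big(\frac{e^{-\theta(1-x)/q}-x}{1-x}\Big)^{-q}\leq(1-\theta/q)^{-q}.\]
Taking $\theta=a$ gives $\EE Z^a\leq\EE e^{a(Z-1)}\leq e^{a^2/q}$. Taking $\theta=q(1-e^\delta)$ gives
\[\mathrm{Prob}(k<n)=\mathrm{Prob}(Z\leq e^{-\delta})\leq e^{-q(\delta-1+e^{-\delta})}.\]
This is at most $\frac12e^{-K}$ for some $\delta=O(\sqrt{K/q}+K/q)$. Consequently,
\[1\leq\EE f_k\leq\tfrac12+f_n\,e^{a\delta}\,\EE Z^a\leq\tfrac12+f_n\,e^{a\delta+a^2/q}.\]
As $a\delta+a^2/q=O(\log^4n)$, the theorem holds for $s\leq s_0$.

For $s_0/2\leq s\leq1$, both $\Pi_n$ and the upper bound $\prod_{r<n}(\bar Q+ru)$ are of the form $n!\,u^ne^{O(\log n)}$. The function $\log(P_n/(n!\,u^n))$ is convex in $\log s$. It is at most $O(\log n)$ on this interval and at least $-O(\log^4n)$ at $s_0$. Extending the chord through $s_0/2$ and $s_0$ shows that it is at least $-O(\log^4n)$ on $[s_0,1]$.
\end{proof}

\section{Betti numbers}\label{sec:betti}

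Finally we deduce Theorem \ref{thm:betti}. Corollary \ref{cor:kuenneth} then follows from the ordinary K\"unneth theorem. The upper bounds are immediate, since $\sum_{j\leq i}b_j(\Conf_n(X))\leq s^{-i}P_n$ for $0<s\leq1$. For the lower bounds, Theorem \ref{thm:poincare} provides a large Betti number within about $\sqrt n$ of degree $i$. We correct first its degree and then its number of points.

\subsection{Normalization}
Put $\Phi(\theta)=\log\Pi_n(e^\theta)$. Suppose that $\zeta=nu$ stays in a compact subset of $(0,\infty)$. Then $Q\to1$, and the first two derivatives of $Q$ with respect to $\log s$ tend to $0$. Comparing sums with integrals gives
\[\Phi'(\log s)=(d-1)n\Big(1-\frac{\log(1+\zeta)}\zeta\Big)+o(n),\qquad\Phi''(\log s)\asymp n.\]
For large $n$ we may therefore fix $s$ with $\Phi'(\log s)=i$, and with $\zeta$ in a compact set that depends only on $\epsilon$ and $d$. Put
\[\Lambda=\log^4n,\qquad\Delta=\lceil\sqrt{n\Lambda}\,\rceil,\qquad f_X(j,m)=\frac{b_j(\Conf_m(X))\,s^j}{\Pi_m(s)}.\]
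By Theorem \ref{thm:poincare}, $f_X(j,m)\leq e^{O(\Lambda)}$ for $m\leq2n$. We call a quantity \emph{large} if it is at least $e^{-O(\Lambda)}$.

For $n/2\leq m\leq2n$, the inequalities \eqref{eq:add} and \eqref{eq:gap} give
\begin{equation}\label{eq:walk}
f_X(j,m)\leq\Big(1+O\Big(\frac{\log n}{\sqrt n}\Big)\Big)\sum_{k=0}^dp_m(k)\,f_X(j-k,m-1).
\end{equation}
Here $p_m$ is the probability distribution proportional to the monomials of $\bar Q+(m-1)s^{d-1}$. In particular, $p_m(d-1)$ is bounded away from $0$.

\subsection{The punctured manifold}

\begin{lemma}\label{lem:punctured}
There is a degree $j_*$ with $i-d<j_*\leq i$ such that $f_{M^\circ}(j_*,m)$ is large whenever $|m-n|\leq\Delta$.
\end{lemma}

\begin{proof}
Write $f=f_{M^\circ}$. By Theorem \ref{thm:poincare}, there are constants $c,C>0$ such that, for $0\leq\theta\leq1$,
\[e^{cn\theta^2-C\Lambda}\leq\sum_jf(j,n)e^{\theta(j-i)}\leq e^{Cn\theta^2+C\Lambda}.\]
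Take $\theta=K\sqrt{\Lambda/n}$ for a sufficiently large constant $K$. The sum is then at least $4e^{C\Lambda}$. By the bound at $0$, the terms with $j<i$ contribute at most $e^{C\Lambda}$. By the bound at $2\theta$, the terms with $j>i+K'\Delta$ contribute at most $1$, for a sufficiently large constant $K'$. Hence $f(j,n)$ is large for some $j$ with $i\leq j\leq i+K'\Delta$.

Iterate \eqref{eq:walk} from $(j,n)$, regarding it as a random walk. Stop as soon as the degree is at most $i$, or else after $K''\Delta$ steps. The prefactors multiply to $e^{O(\log^3n)}$. For a sufficiently large constant $K''$, Chernoff's bound shows that the degree stays above $i$ with probability at most $e^{-c'\Delta}$, where $c'>0$. Since $f\leq e^{O(\Lambda)}$, such walks contribute negligibly. So $f(j_*,n_*)$ is large for some $i-d<j_*\leq i$ and some $n_*=n-O(\Delta)$.

The manifold $M^\circ$ is the interior of a connected compact manifold with nonempty boundary. Hence $H^{j_*}(\Conf_\bullet(M^\circ))$ is an $\mathrm{FI}\sharp$-module \cite[\S\S4.1 and 6.4]{CEF}. In particular, there are integers $g_k\geq0$ with
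\[b_{j_*}(\Conf_m(M^\circ))=\sum_kg_k\binom mk\qquad\text{for all }m.\]
Choose $k\leq n_*$ so that the term $\alpha(m)=g_k\binom mks^{j_*}/\Pi_m$ is large at $m=n_*$. Put $v=n/(Q+nu)$, which is of order $n$. For $m\geq k$ with $m=n+O(\Delta)$,
\[\frac{\alpha(m+1)}{\alpha(m)}=\frac{m+1}{(m+1-k)(Q+mu)}=\frac v{m+1-k}\big(1+O(\Delta/n)\big).\]
Suppose that $|n_*-k-v|>C'\Delta$ for a sufficiently large constant $C'$. Then one of the values $\alpha(n_*\pm\Delta)$ exceeds $\alpha(n_*)$ by a factor $e^{c''C'\Lambda}$, with $c''>0$ independent of $C'$. This contradicts $\alpha\leq f\leq e^{O(\Lambda)}$. Hence $n_*-k=v+O(\Delta)$, and the ratio above is $1+O(\Delta/n)$ throughout. Since $\Delta^2/n=O(\Lambda)$, the term $\alpha(m)$ remains large for $|m-n|\leq\Delta$.
\end{proof}

\subsection{The closed manifold}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
We have $s^{-i}\Pi_n(s)\geq B(i,n)$, so Lemma \ref{lem:punctured} with $m=n$ settles the case $X=M^\circ$.

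For a torus, translation gives $\Conf_n(M)\cong M\times\Conf_{n-1}(M^\circ)$. Since $b_{i-j_*}(M)\geq1$, it follows that $b_i(\Conf_n(M))\geq b_{j_*}(\Conf_{n-1}(M^\circ))$. Lemma \ref{lem:punctured} with $m=n-1$ now gives the assertion about individual Betti numbers.

For general $M$, \eqref{eq:puncture} gives
\[f_{M^\circ}(j,m)\leq f_M(j,m)+\frac{mu}{Q+(m-1)u}\,f_{M^\circ}(j-d+1,m-1).\]
The last coefficient is at most a constant less than $1$ when $n\leq m\leq2n$. Iterate this inequality $T$ times from $(j_*,n+T)$, where $T$ is an integer close to a sufficiently large constant multiple of $\Lambda$. For large $n$ we have $T\leq\Delta$, so the starting value is large by Lemma \ref{lem:punctured}, and the final remainder is less than half of it. Hence $f_M(j,m)$ is large for some $j$ with $i-O(\Lambda)\leq j\leq i$ and some $n\leq m\leq n+T$.

Applying \eqref{eq:walk} another $m-n$ times, we find that $f_M(j,n)$ is large for some $j$ with $i-O(\Lambda)\leq j\leq i$. For this $j$,
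\[b_j(\Conf_n(M))\geq e^{-O(\Lambda)}s^{i-j}\,s^{-i}\Pi_n(s)\geq e^{-O(\log^5n)}B(i,n),\]
because $\log(1/s)=O(\log n)$.
\end{proof}

\end{document}
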